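\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title{Global regularity of the generalized quasi-geostrophic equation\\ at and beyond the endpoint of the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the generalized quasi-geostrophic equation
\[
 \partial_t\theta+u\cdot\nabla\theta+\nu\Lambda^\beta\theta=0,\qquad u=\nabla^\perp\Lambda^{\alpha-1}\theta,\qquad x\in\R^2 .
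\]
Large solutions are known to stay smooth on the critical line $\beta=1+\alpha$ when $\alpha<1$. At the endpoint $(\alpha,\beta)=(1,2)$ the natural limit is the viscous Ohkitani model, with $u=\nabla^\perp\log\Lambda\,\theta$. Its drift exceeds the range of the linear theory by a full logarithm. We prove global regularity for this model, for large data. The result holds for a class of active scalars in every dimension, and the velocity may be more singular by a further factor $(\log\log\Lambda)^\kappa$ with $\kappa<1$. We deduce global regularity for data of size $R/|1-\alpha|$, with $R$ arbitrary, in an $R$-dependent neighborhood of the endpoint that contains supercritical parameters. The large data problem for a fixed supercritical pair $(\alpha,\beta)$ is not settled here.
\end{abstract}

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{gQG}
 \begin{cases}
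  \partial_t\theta+u\cdot\nabla\theta+\nu\Lambda^\beta\theta=0,\\
  u=\nabla^\perp\Lambda^{\alpha-1}\theta,\qquad \theta(0,x)=\theta_0(x),
 \end{cases}
\end{equation}
on $\R^2$, where $\nu>0$, $0<\beta\le2$, $\Lambda=\sqrt{-\Delta}$ and $\nabla^\perp=(-\partial_2,\partial_1)$. Up to a sign, $u=\Lambda^\alpha\mathcal R^\perp\theta$, with $\mathcal R$ the Riesz transform. The value $\alpha=0$ gives the surface quasi-geostrophic equation. For $\alpha>0$ the velocity is more singular than the scalar.

The equation is preserved by the rescaling $\theta\mapsto\lambda^{\beta-\alpha-1}\theta(\lambda^\beta t,\lambda x)$. In view of the maximum principle, it is called subcritical, critical or supercritical according as $\beta$ is larger than, equal to or smaller than $1+\alpha$.

Global regularity in the critical case was proved for $\alpha=0$ by Kiselev, Nazarov and Volberg \cite{KNV} and by Caffarelli and Vasseur \cite{CV}, and for $-1<\alpha<0$ by Constantin, Iyer and Wu \cite{CIW}. For $0<\alpha<1$, Miao and Xue \cite{MX1} proved global regularity in the subcritical case and eventual regularity for $2\alpha<\beta\le1+\alpha$, building on Kiselev's nonlocal maximum principles \cite{Kis}. They settled the critical case in the published version of \cite{MX2}. Slightly supercritical nonlocal dissipations were treated in \cite{DKSV,LX}. In the supercritical range, regularity is known for data that are small in terms of the distance to the critical line; see for instance \cite{CZV}. For the inviscid equation with $0<\alpha<1$, blow-up with a force of finite regularity was recently obtained in \cite{CDLM}.

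These results leave out the endpoint $(\alpha,\beta)=(1,2)$ of the critical line. As noted in \cite{MX1}, the nonlinear term of \eqref{gQG} vanishes there. The reason is the identity
\begin{equation}\label{null}
 \nabla^\perp\theta\cdot\nabla\theta=0 ,
\end{equation}
and the degeneracy is only a matter of normalization. By \eqref{null}, the function $\vartheta=(\alpha-1)\theta$ solves
\begin{equation}\label{ren}
 \partial_t\vartheta+\nabla^\perp m_\alpha(\Lambda)\vartheta\cdot\nabla\vartheta+\nu\Lambda^\beta\vartheta=0,
 \qquad m_\alpha(r)=\frac{r^{\alpha-1}-1}{\alpha-1}.
\end{equation}
We put $m_1(r)=\log r$. The endpoint equation is then
\begin{equation}\label{Ohk}
 \partial_t\theta+\nabla^\perp\log\Lambda\,\theta\cdot\nabla\theta=\nu\Delta\theta .
\end{equation}

The logarithmic velocity law is due to Ohkitani \cite{Oh}, who raised the question of global regularity. Chae, Constantin, C\'ordoba, Gancedo and Wu \cite{CCCGW} proved local well-posedness for $u=\nabla^\perp(\log(1-\Delta))^\mu\theta$ with any fractional dissipation, and left the global problem open. The local theory was sharpened in \cite{CJNO,CJO,KM}. In \cite{CJNO}, global regularity is also proved for a version of \eqref{gQG} when the datum is fixed and $\alpha$ is close to $1$. In the variables of \eqref{ren}, that is a result for small data. We know of no large data result for \eqref{Ohk}.

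Neither of the two standard methods applies directly. The proofs by moduli of continuity absorb the singular part of the velocity in the nonlocal part of the dissipation, and the Laplacian has no such part. The linear theory of \cite{Os,FV,SSSZ} requires a stream function in $L^\infty_t\mathrm{BMO}_x$. The maximum principle does not provide this, since $\log\Lambda$ multiplies $\cos(Nx_1)$ by $\log N$.

We treat \eqref{Ohk} within a class of equations on $\R^d$, $d\ge2$, modeled on that of Friedlander and Vicol \cite{FV}:
\begin{equation}\label{AS}
 \partial_t\theta+u\cdot\nabla\theta=\nu\Delta\theta,\qquad u_k=\sum_{l=1}^d\partial_lM_{lk}(D)\theta,\qquad\theta(0,x)=\theta_0(x).
\end{equation}
The symbol $M(\xi)$ is an antisymmetric matrix, smooth for $\xi\ne0$, with $M(-\xi)=\overline{M(\xi)}$. Thus $u$ is real and divergence free. We assume
\begin{equation}\label{H}
 |\xi|^{|\gamma|}\,|\partial^\gamma M(\xi)|\le C_M\big(\log\log(e^e+|\xi|)\big)^\kappa\qquad\text{for }1\le|\gamma|\le d+1 .
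\end{equation}
No bound is imposed on $M$ itself. In the plane, $M_{12}=-M_{21}=m(|\xi|)$ gives $u=\nabla^\perp m(\Lambda)\theta$. Condition \eqref{H} holds with $\kappa=0$ for $m(r)=\log r$, for $\log(10+r)$, and for $(\log(1+r^2))^\mu$ with $0<\mu\le1$. It holds with exponent $\kappa$ for $m(r)=\log(10+r)\,(\log\log(100+r))^\kappa$.

\begin{theorem}\label{thm1}
Let $d\ge2$ and $\nu>0$, and let \eqref{H} hold with $0\le\kappa<1$.
\begin{enumerate}
\item[\rm(1)] For every $\theta_0\in H^s(\R^d)$ with $s>1+\frac d2$, equation \eqref{AS} has a unique global solution
\[
 \theta\in C([0,\infty);H^s)\cap C^\infty((0,\infty)\times\R^d).
\]
\item[\rm(2)] For every $\theta_0\in L^2(\R^d)$, it has a solution in $C([0,\infty);L^2)\cap L^2([0,\infty);\dot H^1)$ which is smooth for $t>0$ and satisfies the energy equality.
\end{enumerate}
In both cases, for all $t_0>0$ and $\sigma>0$,
\begin{equation}\label{unif}
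 \sup_{t\ge t_0}\norm{\theta(t)}_{H^\sigma}\le C ,
\end{equation}
where $C$ depends on the datum only through an upper bound for $\norm{\theta_0}_{L^2}$.
\end{theorem}

This extends global regularity to the endpoint of the critical line. It also answers the question left open in \cite{CCCGW} in the case of the full Laplacian and $\mu\le1$. Since \eqref{unif} involves only the $L^2$ norm of the datum, it has the following consequence for the original family.

\begin{theorem}\label{thm2}
Let $\nu>0$, $s>2$ and $R>0$. There is $\epsilon>0$ such that, whenever
\[
 |\alpha-1|\le\epsilon,\qquad 2-\epsilon\le\beta\le2,\qquad\norm{\vartheta_0}_{H^s(\R^2)}\le R ,
\]
equation \eqref{ren} has a unique global solution in $C([0,\infty);H^s)$ with datum $\vartheta_0$. It is smooth for $t>0$. In particular, for these parameters and $\alpha\neq1$, equation \eqref{gQG} is globally regular for all data with
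\[
 \norm{\theta_0}_{H^s}\le\frac{R}{|1-\alpha|}.
\]
As $(\alpha,\beta)\to(1,2)$, the solutions of \eqref{ren} converge in $C([0,T];H^2)$, for every $T$, to the solution of \eqref{Ohk} with the same datum.
\end{theorem}

The proof of Theorem \ref{thm1} has three steps.
\begin{itemize}
\item By \eqref{null}, a constant may be subtracted from the multiplier. We subtract a different constant at each scale $r$, so that $\log\Lambda$ becomes $\log(r\Lambda)$. The same function $\theta$ therefore solves a different linear equation at each scale, and in that equation the logarithmic divergence is confined to frequencies above $1/r$.
\item The part of the stream function at those frequencies is bounded by a power of the logarithm of the local energy of $\theta$. The local energy is in turn bounded by the stream function. The two inequalities close for data of any size (Lemma \ref{lem:A}).
\item A drift of scale-invariant size $\cK$ leaves a gain $e^{-C\cK}$ in the oscillation from one scale to the next (Lemma \ref{lem:osc}). The gains accumulate to a modulus of continuity when $\kappa<1$, and this modulus implies smoothness.
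\end{itemize}
Section \ref{sec:crit} contains the general criterion used in the last step. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec:glob} and \ref{sec:near}. The local theory and the $L^2$ solutions are in the Appendix.

\begin{remark}
The main open question for \eqref{gQG} is whether smooth unforced solutions can blow up for a fixed supercritical pair $(\alpha,\beta)$. We have not been able to decide it. In Theorem \ref{thm2}, $\epsilon$ depends on $R$. Theorem \ref{thm1} does not cover $(\log(1-\Delta))^\mu$ with $\mu>1$, nor any $\beta<2$.
\end{remark}

\begin{remark}
The cancellation \eqref{null} is the starting point of \cite{Oh,CJNO}, where it is used once, with a fixed constant. The new points here are its use scale by scale and the closure of the local energy estimate. The oscillation lemma combines the logarithmic transformation of Nash and Moser \cite{Na,Mo} with De Giorgi's iteration for coercive Hamilton--Jacobi equations, as developed in \cite{ChV,StV}. Oscillation gains that degenerate slowly with the scale have been used before for slightly supercritical drifts, for instance in \cite{Ig}. The passage from continuity to smoothness is in the spirit of \cite{FV2}.
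\end{remark}

\section{Preliminaries}

We first fix the notation.

\smallskip\noindent$\diamond$ We take $\nu=1$. The general case follows by writing $\theta(t,x)=\nu\tilde\theta(\nu t,x)$.

\noindent$\diamond$ Constants $C,c>0$ may change from line to line. They may depend on $d$, $\kappa$ and $C_M$. Other dependences are indicated.

\noindent$\diamond$ $B_r(x)$ is the ball of radius $r$ centered at $x$, and $B_r=B_r(0)$. We write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $H^\infty=\bigcap_\sigma H^\sigma$.

\noindent$\diamond$ For a matrix field $A$ we put $(\dv A)_k=\sum_l\partial_lA_{lk}$. If $A$ is antisymmetric, then $\dv A$ is divergence free and $(\dv A)\cdot\nabla f=\dv(A\nabla f)$.

\noindent$\diamond$ $\Delta_i=\varphi(2^{-i}D)$, $i\in\mathbb Z$, are the homogeneous Littlewood--Paley blocks, with $\varphi$ real, radial and supported in $\{\frac34\le|\xi|\le\frac83\}$. We set $S_j=\sum_{i<j}\Delta_i$.

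\noindent$\diamond$ Throughout, $q=d+3$, and $K_j=(\log(e+j))^\kappa$ for $j\ge0$.

\smallskip
We use three standard facts. First, let $\sigma>0$, and let $\hat f_i$ be supported in $B_{C2^i}$ for $i\ge0$. Then (see \cite[Chapter 2]{BCD})
\begin{equation}\label{balls}
 \Big\|\sum_if_i\Big\|_{H^\sigma}^2\le C_\sigma\sum_i4^{i\sigma}\norm{f_i}_{L^2}^2 .
\end{equation}
Second, let $\eta\ge0$ be a nonzero, radial, nonincreasing function in $C_c^\infty(B_1)$. The weighted Poincar\'e inequality of \cite{Mo} states that
\begin{equation}\label{poinc}
 \int(v-V)^2\eta^2\le C_\eta\int|\nabla v|^2\eta^2,\qquad V=\frac{\int v\eta^2}{\int\eta^2}.
\end{equation}
Third, on a ball of radius between $\frac12$ and $1$, the Gagliardo--Nirenberg inequality gives
\begin{equation}\label{GN}
 \norm f_{L^p}^p\le C\norm{\nabla f}_{L^2}^2\norm f_{L^1}^{2/d}+C\norm f_{L^1}^p,\qquad p=2+\tfrac2d .
\end{equation}

The next estimates do not depend on the drift. The decay estimate is obtained by Nash's argument \cite{Na}, in which a divergence free drift drops out of every integral.

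\begin{proposition}\label{prop:MP}
Let $u$ be smooth, bounded and divergence free. Let $\theta\in C([0,T);L^2)$ solve $\partial_t\theta+u\cdot\nabla\theta=\Delta\theta$, with values in $H^\infty$ for $t>0$. Then
\[
 \norm{\theta(t)}_{L^2}^2+2\int_0^t\norm{\nabla\theta}_{L^2}^2=\norm{\theta_0}_{L^2}^2,\qquad
 \norm{\theta(t)}_{L^\infty}\le Ct^{-d/4}\norm{\theta_0}_{L^2}.
\]
\end{proposition}

We now decompose the nonlinear term at the scale $2^{-j}$, $j\ge0$. Let $P_j=\operatorname{Re}M(2^je_1)$, which is a constant real antisymmetric matrix. For real $\theta\in H^\infty$ define
\begin{equation}\label{defA}
 A_j^i=(M(D)-P_j)\Delta_i\theta,\qquad A_j=\sum_{i\ge j}A_j^i,\qquad b_j=\sum_{i<j}\dv A_j^i .
\end{equation}
The matrices $A_j^i$ are real and antisymmetric, and $\dv b_j=0$.

\begin{lemma}\label{lem:dec}
For every $j\ge0$,
\begin{equation}\label{dec}
 u\cdot\nabla\theta=b_j\cdot\nabla\theta+\dv(A_j\nabla\theta).
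\end{equation}
Let $\norm\cdot_Y$ be an $L^p$ norm, or a supremum of $L^p$ norms over all spatial translates of a fixed set. Then
\begin{equation}\label{Aij}
 \norm{A_j^i}_Y\le C(1+|i-j|)^2K_j\norm{\Delta_i\theta}_Y,\qquad
 \norm{\Delta_i\theta}_Y\le C\min\big\{\norm\theta_Y,\,2^{-i}\norm{\nabla\theta}_Y\big\}.
\end{equation}
Moreover, for $n\ge0$ and $1\le p\le\infty$,
\begin{equation}\label{bj}
 \norm{\nabla^nb_j}_{L^p}\le C_n2^{j(n+1)}K_j\norm\theta_{L^p}.
\end{equation}
\end{lemma}

\begin{proof}
We have $u=b_j+\dv A_j+\dv(\theta P_j)$, and $\dv(\theta P_j)\cdot\nabla\theta=\nabla\theta\cdot P_j\nabla\theta=0$. This is \eqref{dec}.

The matrix $P_j$ is the mean of $M(2^je_1)$ and $M(-2^je_1)$. Since $d\ge2$, a point $\xi$ with $|\xi|\approx2^i$ can be joined to either of $\pm2^je_1$ by a circular arc and a radial segment. Integrating \eqref{H} along this path gives
\[
 |M(\xi)-P_j|\le C(1+|i-j|)K_{\max(i,j)}\le C(1+|i-j|)^2K_j ,
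\]
where we used $K_{j+n}\le(1+n)K_j$. By \eqref{H}, the same bound holds for $2^{i|\gamma|}\partial^\gamma M(\xi)$ with $1\le|\gamma|\le d+1$.

Let $\tilde\varphi$ be a smooth annular cutoff equal to $1$ on the support of $\varphi$. It follows that $\tilde\varphi(2^{-i}\xi)(M(\xi)-P_j)$ is the Fourier transform of a kernel with $L^1$ norm at most $C(1+|i-j|)^2K_j$. Also, $\Delta_i\theta$ is the convolution of $\theta$ with a kernel of $L^1$ norm $C$. It is likewise the convolution of $\nabla\theta$ with a kernel of $L^1$ norm $C2^{-i}$. Minkowski's inequality gives \eqref{Aij}. Bernstein's inequality and summation over $i<j$ give \eqref{bj}.
\end{proof}

\section{The Oscillation Estimate and the General Criterion}\label{sec:crit}

In this section we consider the linear equation
\begin{equation}\label{lin}
 \partial_tw+b\cdot\nabla w+\dv(A\nabla w)=\Delta w ,
\end{equation}
where $A$ is antisymmetric and $w$, $A$, $b$ are smooth. Given a point $(t,x)$ and numbers $r>0$, $\cK\ge1$, set
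\[
 Q(r,\cK)=(t-r^2/\cK,\,t]\times B_r(x).
\]
The height of this cylinder is the time in which a drift of size $\cK/r$ crosses the ball. We say that $(A,b)$ has \emph{size at most $\cK$} on $Q=Q(r,\cK)$ if
\begin{equation}\label{size}
 r\norm b_{L^\infty(Q)}\le\cK,\qquad\frac1{|Q|}\iint_Q|A|^q\le\cK^q .
\end{equation}
In the following criterion the coefficients may change with the scale.

\begin{proposition}\label{prop:GC}
There is $C_1=C_1(d)$ with the following property. Let $(\cK_j)_{j\ge j_0}$ be nondecreasing, with $\cK_j\ge1$, and let $Q_j=Q(2^{-j},\cK_j)$ be cylinders with a common point $(t,x)$. Suppose that, for each $j\ge j_0$, the function $w$ solves on $Q_j$ an equation \eqref{lin} whose coefficients have size at most $\cK_j$. Then
\[
 \osc_{Q_j}w\le\exp\Big(-\sum_{j_0\le i<j}e^{-C_1\cK_i}\Big)\osc_{Q_{j_0}}w .
\]
\end{proposition}

Since $Q_{j+1}\subset Q(2^{-j-1},\cK_j)$, the proposition follows by iterating the next lemma.

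\begin{lemma}\label{lem:osc}
If $w$ solves \eqref{lin} on $Q(r,\cK)$ and \eqref{size} holds, then
\[
 \osc_{Q(r/2,\cK)}w\le\big(1-e^{-C_1\cK}\big)\osc_{Q(r,\cK)}w .
\]
\end{lemma}

\begin{proof}
Rescale space by $r$ and time by $r^2/\cK$. The two cylinders become $Q=(-1,0]\times B_1$ and $Q'=(-\frac14,0]\times B_{1/2}$. The equation becomes
\[
 \partial_tw+b\cdot\nabla w=\dv(E\nabla w),\qquad E=\cK^{-1}(I-A),
\]
where now
\[
 |b|\le1,\qquad\norm E_{L^q(Q)}\le C,\qquad Ez\cdot z=\cK^{-1}|z|^2\quad(z\in\R^d).
\]
We may assume that $\inf_Qw=0$ and $\sup_Qw=1$. Replacing $w$ by $1-w$ if necessary, we may also assume that $w\ge\frac12$ on at least half of $(-1,-\frac12)\times B_{3/4}$. For $\delta>0$ put
\[
 v=\frac1\cK\log\frac{1+\delta}{w+\delta}\ge0 .
\]
Then $v\le1$ wherever $w\ge\frac12$, and
\begin{equation}\label{HJ}
 \partial_tv+|\nabla v|^2+b\cdot\nabla v=\dv(E\nabla v).
\end{equation}
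The coefficient of $|\nabla v|^2$ does not depend on $\cK$. We will show that $v\le k$ on $Q'$, with $k=k(d)$. Letting $\delta\to0$ then gives $w\ge e^{-k\cK}$ on $Q'$, which proves the lemma.

\medskip\noindent\emph{Step 1: an integral bound.}
Take $\eta$ as in \eqref{poinc}, with $\eta=1$ on $B_{3/4}$. Let $V(t)$ be the weighted mean of $v(t)$, and let $\mathcal D(t)=\int|\nabla v|^2\eta^2$. Multiplying \eqref{HJ} by $\eta^2$ and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{V}
 V'+c\,\mathcal D\le g(t):=C\int_{B_1}(1+|E|^2)\,dx,\qquad\int_{-1}^0g\le C .
\end{equation}
Let $S$ be the set of times in $(-1,-\frac12)$ at which $v\le1$ on at least a quarter of $B_{3/4}$. By our assumption on $w$, we have $\frac14\le|S|+\frac14(\frac12-|S|)$. Hence $|S|\ge\frac16$. For $t\in S$, \eqref{poinc} gives $(V-1)_+^2\le C\mathcal D$.

The function $H(t)=V(t)-1-\int_{-1}^tg$ is therefore nonincreasing, and $H'\le-cH_+^2$ on $S$. If $H(-\frac12)>0$, then $H$ is positive at all earlier times and $(1/H)'\ge c\mathbf 1_S$. So $H(-\frac12)\le C$ in every case, and $V\le C$ on $[-\frac12,0]$. Since $V\ge0$, integrating \eqref{V} gives
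\begin{equation}\label{U0}
 U_0:=\sup_{-1/2<t\le0}\int_{B_{3/4}}v\,dx+\int_{-1/2}^0\int_{B_{3/4}}|\nabla v|^2\le C_0=C_0(d).
\end{equation}

\medskip\noindent\emph{Step 2: the pointwise bound.}
Let $k\ge1$. For $n\ge0$ put
\[
 I_n=(-\tfrac14-2^{-n-2},0],\qquad\Omega_n=B_{1/2+2^{-n-2}},\qquad k_n=k(1-2^{-n}),\qquad v_n=(v-k_n)_+,
\]
\[
 U_n=\sup_{t\in I_n}\int_{\Omega_n}v_n\,dx+\iint_{I_n\times\Omega_n}|\nabla v_n|^2\le C_0 .
\]
Choose a cutoff $0\le\zeta\le1$ which equals $1$ on $I_{n+1}\times\Omega_{n+1}$, vanishes near the parabolic boundary of $I_n\times\Omega_n$, and satisfies $|\partial_t\zeta|+|\nabla\zeta|\le C2^n$. Let $F$ be smooth and convex, with $0\le F'\le1$ and $F=0$ on $(-\infty,k_{n+1}]$.

Multiply \eqref{HJ} by $F'(v)\zeta^2$. The term $-\int F''(v)\,E\nabla v\cdot\nabla v\,\zeta^2$ is nonpositive, and we discard it. The Cauchy--Schwarz inequality gives
\[
 \frac d{dt}\int F(v)\zeta^2+\frac12\int F'(v)|\nabla v|^2\zeta^2
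 \le2\int F(v)|\partial_t\zeta|+C\int F'(v)\big(\zeta^2+|E|^2|\nabla\zeta|^2\big).
\]
Integrate in time and let $F$ increase to $(\,\cdot-k_{n+1})_+$. With $Z_n=\{v>k_{n+1}\}\cap(I_n\times\Omega_n)$, H\"older's inequality yields
\begin{equation}\label{Un}
 U_{n+1}\le C4^n\iint_{Z_n}\big(v_{n+1}+1+|E|^2\big)\le C4^n\Big(\iint_{Z_n}v_{n+1}+|Z_n|^{1-2/q}\Big).
\end{equation}
By \eqref{GN} and $U_n\le C_0$,
\[
 \iint_{I_n\times\Omega_n}v_n^p\le C\big(U_n^{1+2/d}+U_n^p\big)\le CU_n^{1+2/d}.
\]
On $Z_n$ we have $v_n\ge2^{-n-1}k$. Therefore
\[
 \iint_{Z_n}v_{n+1}\le C\Big(\frac{2^{n+1}}k\Big)^{p-1}U_n^{1+2/d},\qquad
 |Z_n|\le C\Big(\frac{2^{n+1}}k\Big)^{p}U_n^{1+2/d}.
\]
Both $p-1$ and $p(1-2/q)$ are at least $1$. Inserting these bounds in \eqref{Un}, we find, with $C>1$,
\[
 U_{n+1}\le k^{-1}C^{n+1}U_n^\lambda,\qquad\lambda=\Big(1+\frac2d\Big)\Big(1-\frac2q\Big)=1+\frac2{d(d+3)}.
\]
Put $\rho=C^{-1/(\lambda-1)}$ and take $k\ge CC_0^{\lambda-1}/\rho$. By induction, $U_n\le C_0\rho^n\to0$. Hence $v\le k$ on $Q'$.
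\end{proof}

\begin{remark}\label{rem:sharp}
Suppose that $\cK_j=C(\log(e+j))^\kappa$. Proposition \ref{prop:GC} gives continuity if $\kappa<1$. For $\kappa>1$, no modulus of continuity follows from \eqref{size}, as the following planar example in the spirit of \cite{SVZ} shows.

Take consecutive time intervals of length $4^{-j}/K_j$, $j\ge j_0$. On the $j$-th interval, let $a(t)$ decrease smoothly from $2^{-j}$ to $2^{-j-1}$, with $|a'|\le C2^jK_j$ and $a'=0$ near the endpoints. Let the drift translate the two discs of radius $2^{-j-2}$ centered at $\pm a(t)e_1$. Its stream function can be chosen with support in $B_{2^{1-j}}$ and bounded by $CK_j$, with gradient bounded by $C2^jK_j$. At scale $2^{-i}$, put the stages $j\le i$ into $b$ and the stages $j>i$ into $A$. Then \eqref{size} holds with $\cK=CK_i$.

In each moving disc $w$ solves the heat equation. If $|w|\le1$ and $w\ge1-\delta$ on a disc at the start of stage $j$, then at its end $w\ge1-\delta-Ce^{-cK_j}$ on the concentric disc of half the radius. That disc is the one used in the next stage. The losses are summable when $\kappa>1$. So if $j_0$ is large and $w=\pm1$ on the two initial discs, a difference of at least $1$ persists at distances tending to zero. This example concerns the linear criterion only.
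\end{remark}

\section{Global well-posedness for $\beta=2$ and $\kappa\in[0,1)$}\label{sec:glob}

Let $\theta$ be the maximal solution of \eqref{AS} on $[0,T^*)$ given by Proposition \ref{prop:local}. It takes values in $H^\infty$ for $t>0$. By \eqref{dec}, for \emph{every} $j\ge0$ it solves
\begin{equation}\label{eqj}
 \partial_t\theta+b_j\cdot\nabla\theta+\dv(A_j\nabla\theta)=\Delta\theta .
\end{equation}

\subsection{The size of the drift at each scale}

The maximum principle alone gives no bound for $A_j$, because the series in \eqref{defA} need not converge for a bounded function. The next lemma supplies the bound.

\begin{lemma}\label{lem:A}
Let $j\ge0$, $r=2^{-j}$ and $0<\tau\le1$. Let $I$ be a compact interval in $(0,T^*)$ of length $\tau r^2$, on which $|\theta|\le L$ with $L\ge1$. For functions on $I\times\R^d$ put
\[
 [f]_p=\sup_{x\in\R^d}\Big(\frac1{|I||B_r|}\iint_{I\times B_r(x)}|f|^p\Big)^{1/p}.
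\]
Then
\begin{equation}\label{Abound}
 [A_j]_q\le CK_jL\,\log^3\Big(\frac{2K_jL}\tau\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $X=2+r[\nabla\theta]_2/L$. This number is finite, since $\nabla\theta$ is bounded on $I\times\R^d$. For $i=j+n$ with $n\ge0$, \eqref{Aij} gives
\[
 \norm{A_j^i}_{L^\infty}\le C(1+n)^2K_jL,\qquad[A_j^i]_2\le C(1+n)^2K_jL\,2^{-n}X .
\]
Interpolating between these bounds and summing over $n$, we obtain
\begin{equation}\label{AX}
 [A_j]_2\le[A_j]_q\le CK_jL\sum_{n\ge0}(1+n)^2\min\big\{1,(2^{-n}X)^{2/q}\big\}\le CK_jL\log^3X .
\end{equation}

Next we estimate $X$. Let $0\le\eta\le1$ equal $1$ on $B_r(x)$ and be supported in $B_{2r}(x)$, with $|\nabla\eta|\le C/r$. Multiply \eqref{eqj} by $\theta\eta^2$. Since $A_j$ is antisymmetric and $\dv b_j=0$,
\[
 \frac12\frac d{dt}\int\theta^2\eta^2+\int|\nabla\theta|^2\eta^2
 =2\int\theta\eta\,(A_j\nabla\theta-\nabla\theta)\cdot\nabla\eta+\int\theta^2\eta\,b_j\cdot\nabla\eta .
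\]
Use the Cauchy--Schwarz inequality and integrate over $I$. Covering $B_{2r}(x)$ by a bounded number of balls of radius $r$, we get
\[
 \iint_{I\times B_r(x)}|\nabla\theta|^2\le CL^2r^d+CL^2|I|\,r^{d-2}\big(1+[A_j]_2^2+r\norm{b_j}_{L^\infty}\big).
\]
Take the supremum over $x$, and insert \eqref{AX} and \eqref{bj}. The result is
\[
 (X-2)^2\le C\big(\tau^{-1}+K_j^2L^2\log^6X\big).
\]
With $N=K_jL/\tau\ge1$, this implies $X\le CN\log^3X\le CNX^{1/2}$. As $X$ is finite, $X\le CN^2$. Now \eqref{Abound} follows from \eqref{AX}.
\end{proof}

\subsection{A modulus of continuity}

Fix $t_0\in(0,T^*)$ and $R\ge\max\{1,\norm{\theta_0}_{L^2}\}$. For the rest of this section, constants may also depend on $t_0$ and $R$. They do not depend on $T^*$ or on any other norm of $\theta_0$. By Proposition \ref{prop:MP}, there is such a constant $L\ge1$ with $|\theta|\le L$ for $t\ge t_0/4$.

\begin{lemma}\label{lem:mod}
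For $t\in[t_0/2,T^*)$ and $i\ge0$,
\begin{equation}\label{blocks}
 \norm{\Delta_i\theta(t)}_{L^\infty}\le C(1+i)^{-4}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\kappa'=(1+\kappa)/2$, so that $\kappa<\kappa'<1$. Put $\cK_j=C_2(\log(e+j))^{\kappa'}$. Since $\kappa'>\kappa$, we can choose $C_2\ge1$, depending on $L$, so large that
\[
 CK_jL\log^3(2K_jL\cK_j)\le\cK_j\qquad\text{for all }j\ge0 .
\]
Here $C$ is any fixed multiple of the constants in \eqref{bj} and \eqref{Abound}.

Choose $j_0\ge0$ with $4^{-j_0}\le t_0/4$, and consider a point $(t,x)$ with $t\ge t_0/2$. For $j\ge j_0$, apply \eqref{bj} and Lemma \ref{lem:A} with $\tau=1/\cK_j$. They show that $(A_j,b_j)$ has size at most $\cK_j$ on $Q_j=Q(2^{-j},\cK_j)$. So Proposition \ref{prop:GC} applies to the equations \eqref{eqj}.

Since $\kappa'<1$, we have $e^{-C_1\cK_j}\ge c(1+j)^{-1/2}$. Hence $\osc_{Q_j}\theta\le Ce^{-c\sqrt j}$. Enlarging $C$ to cover $j<j_0$, we obtain
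\[
 |\theta(t,x+h)-\theta(t,x)|\le Ce^{-c\sqrt j}\qquad\text{whenever }|h|<2^{-j},\ j\ge0 .
\]
The kernel of $\Delta_i$ has integral zero and bounded $L^1$ norm. Its mass in the region $|h|\ge2^{-\lfloor i/2\rfloor}$ is $O(2^{-i/2})$. Therefore $\norm{\Delta_i\theta(t)}_{L^\infty}\le Ce^{-c\sqrt i}+C2^{-i/2}$, which implies \eqref{blocks}.
\end{proof}

\subsection{Higher regularity}

\begin{proposition}\label{prop:Hs}
For every $\sigma>0$,
\[
 \sup_{t_0\le t<T^*}\norm{\theta(t)}_{H^\sigma}\le C(\sigma,t_0,R).
\]
\end{proposition}

\begin{proof}
We work on $[t_0/2,T^*)$ and allow constants to depend on $\sigma$. We use the decomposition \eqref{defA} with $j=0$ and write $A^i=A_0^i$. For an integer $N\ge1$,
\[
 u\cdot\nabla\theta=\dv\big(\theta\,u_N+G_N\nabla\theta\big),\qquad
 u_N=b_0+\sum_{0\le i<N}\dv A^i,\qquad G_N=\sum_{i\ge N}A^i .
\]
By \eqref{Aij} and \eqref{bj}, each derivative of $u_N$ is bounded by a constant depending on $N$. Hence
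\begin{equation}\label{low}
 \norm{\theta\,u_N}_{H^\sigma}\le C_N\norm\theta_{H^\sigma}.
\end{equation}
For the other term, write $G_N\nabla\theta=\sum_{i\ge N}f_i$ with
\[
 f_i=\Big(\sum_{N\le l<i}A^l\Big)\nabla\Delta_i\theta+A^i\,\nabla S_{i+1}\theta .
\]
The spectrum of $f_i$ lies in $B_{C2^i}$. From \eqref{Aij}, \eqref{blocks} and Bernstein's inequality,
\[
 \sum_{l\ge N}\norm{A^l}_{L^\infty}\le\frac CN,\qquad
 \norm{A^i}_{L^2}\le C(1+i)^2\norm{\Delta_i\theta}_{L^2},\qquad
 \norm{\nabla S_{i+1}\theta}_{L^\infty}\le\frac{C2^i}{(1+i)^4}.
\]
So $\norm{f_i}_{L^2}\le CN^{-1}2^i\norm{\Delta_i\theta}_{L^2}$, and \eqref{balls} gives
\begin{equation}\label{high}
 \norm{G_N\nabla\theta}_{H^\sigma}\le CN^{-1}\norm\theta_{H^{\sigma+1}}.
\end{equation}

Let $y=\norm\theta_{H^\sigma}^2$. By \eqref{low} and \eqref{high},
\[
 \tfrac12y'+\norm{\nabla\theta}_{H^\sigma}^2\le\norm{\nabla\theta}_{H^\sigma}\big(C_N\norm\theta_{H^\sigma}+CN^{-1}\norm\theta_{H^{\sigma+1}}\big).
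\]
Fixing $N$ large, we get $y'+\norm\theta_{H^{\sigma+1}}^2\le Cy$. Interpolation with $\norm\theta_{L^2}\le R$ gives $\norm\theta_{H^{\sigma+1}}^2\ge R^{-2/\sigma}y^{1+1/\sigma}$. Thus
\[
 y'+c\,y^{1+1/\sigma}\le C .
\]
It follows that $y(t)\le C\big(1+(t-t_0/2)^{-\sigma}\big)$, whatever the value of $y(t_0/2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
If $T^*$ were finite, Proposition \ref{prop:Hs} with $\sigma=s$ and $t_0=T^*/2$ would contradict the blow-up criterion in Proposition \ref{prop:local}. So $T^*=\infty$, and Proposition \ref{prop:Hs} gives \eqref{unif}. This proves part (1). Part (2) is Proposition \ref{prop:L2}.
\end{proof}

\section{Global regularity for $(\alpha,\beta)$ near $(1,2)$}\label{sec:near}

We now prove Theorem \ref{thm2}. Put
\[
 \delta=\min\{\tfrac14,\tfrac{s-2}4\},\qquad s'=s-2\delta>2+\delta,\qquad
 \cN_\alpha(f,g)=\nabla^\perp m_\alpha(\Lambda)f\cdot\nabla g ,
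\]
and assume that $\epsilon\le\delta/2$. We have $m_\alpha(r)=\log r\int_0^1r^{(\alpha-1)z}\,dz$. Consequently, for all $r>0$,
\begin{equation}\label{symb}
 r|m_\alpha(r)|\le C\langle r\rangle^{1+\delta},\qquad
 r|m_\alpha(r)-m_1(r)|\le C\epsilon\langle r\rangle^{1+\delta},\qquad
 |r^\beta-r^2|\le C\epsilon\langle r\rangle^{2+\delta},
\end{equation}
with $C$ depending on $\delta$. In particular, Proposition \ref{prop:local} applies to \eqref{ren} in $H^s$ and in $H^{s'}$, with constants independent of $(\alpha,\beta)$.

\medskip\noindent\emph{Step 1: comparison on a finite interval.}
Let $\norm f_{H^s}\le R'$ and $T>0$. Let $\theta$ and $\vartheta$ be the solutions of \eqref{Ohk} and \eqref{ren} with datum $f$. Proposition \ref{prop:local} for short times, and \eqref{unif} afterwards, give $\sup_{t\ge0}\norm{\theta(t)}_{H^s}\le C(R')$. We can write \eqref{Ohk} as
\[
 \partial_t\theta+\cN_\alpha(\theta,\theta)+\Lambda^\beta\theta=F,\qquad
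 F=(\Lambda^\beta+\Delta)\theta+(\cN_\alpha-\cN_1)(\theta,\theta).
\]
By \eqref{symb} and \eqref{bil},
\[
 \norm{F(t)}_{H^{s'-2+\delta}}=\norm{F(t)}_{H^{s-2-\delta}}\le C(R')\,\epsilon .
\]
Let $\gamma=(2-\delta)/(2-\delta/2)<1$. For $t\le T$, the operator $e^{-t\Lambda^\beta}$ maps $H^{s'-2+\delta}$ to $H^{s'}$ with norm at most $C_Tt^{-\gamma}$. Also $H^{s'-1-\delta}\subset H^{s'-2+\delta}$. Duhamel's formula and \eqref{bil} therefore show that $z(t)=\norm{\vartheta(t)-\theta(t)}_{H^{s'}}$ satisfies
\[
 z(t)\le C(R',T)\int_0^t(t-\tau)^{-\gamma}\big(\epsilon+z(\tau)+z(\tau)^2\big)\,d\tau .
\]
We apply the singular Gronwall inequality as long as $z\le1$. If $\epsilon$ is small in terms of $R'$ and $T$, it follows that $\vartheta$ exists on $[0,T]$ and that
\begin{equation}\label{close}
 \sup_{0\le t\le T}\norm{\vartheta(t)-\theta(t)}_{H^{s'}}\le C(R',T)\,\epsilon\le1 .
\end{equation}
This proves the convergence statement.

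\medskip\noindent\emph{Step 2: an invariant set.}
By \eqref{unif}, there is $R_0$ such that the solutions of \eqref{Ohk} with $\norm f_{L^2}\le R$ satisfy $\norm{\theta(t)}_{H^{s'}}\le R_0$ for $t\ge\frac12$. The number $R_0$ does not depend on $\norm f_{H^s}$. By Proposition \ref{prop:local}, there is $R_1=R_1(R_0)$ such that any solution of \eqref{ren} with $\norm\vartheta_{H^{s'}}\le R_0+1$ on $[\frac12,1]$ satisfies $\norm{\vartheta(1)}_{H^s}\le R_1$.

Now set $R'=\max\{R,R_1\}$, and choose $\epsilon$ so that \eqref{close} holds for this $R'$ and $T=1$. Consider the set
\[
 \mathcal X=\{f:\ \norm f_{L^2}\le R,\ \norm f_{H^s}\le R'\}.
\]
For $f\in\mathcal X$, the solution $\vartheta$ exists on $[0,1]$, and \eqref{close} gives $\norm{\vartheta(1)}_{H^s}\le R_1$. The $L^2$ norm does not increase, so $\vartheta(1)\in\mathcal X$. Since $\vartheta_0\in\mathcal X$, iteration yields a global solution. It is continuous in $H^s$ at $t=0$, smooth for $t>0$ and unique, by Proposition \ref{prop:local}. The assertion about \eqref{gQG} follows from $\vartheta=(\alpha-1)\theta$.\qed

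\section{Appendix}

\subsection{Local well-posedness for $\beta\in[\frac74,2]$}

Let $f\mapsto u[f]$ be a real, divergence free Fourier multiplier whose symbol is bounded by $C_0\langle\xi\rangle^{1+\delta}$, with $0<\delta\le\frac14$. The velocity in \eqref{AS} has this form for every such $\delta$. Indeed, \eqref{H} implies $|M(\xi)|\le C(1+|\log|\xi||)^2$, with $C$ depending on $M$.

\begin{proposition}\label{prop:local}
Let $\frac74\le\beta\le2$, $s>1+\delta+\frac d2$ and $\theta_0\in H^s(\R^d)$. The equation
\[
 \partial_t\theta+u[\theta]\cdot\nabla\theta+\Lambda^\beta\theta=0
\]
has a unique maximal solution $\theta\in C([0,T^*);H^s)$ with datum $\theta_0$. It has the following properties.
\begin{enumerate}
\item[\rm(1)] We have $\norm{\theta(t)}_{H^s}\le2\norm{\theta_0}_{H^s}$ on a time interval depending only on an upper bound for $\norm{\theta_0}_{H^s}$. If $T^*<\infty$, then $\norm{\theta(t)}_{H^s}\to\infty$ as $t\to T^*$.
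\item[\rm(2)] If $\norm\theta_{H^s}\le R$ on $[t_1,t_2]$, with $t_1<t_2$, then $\norm{\theta(t_2)}_{H^\sigma}\le C(R,\sigma,t_2-t_1)$ for every $\sigma$. The solution belongs to $C^\infty((0,T^*);H^\infty)$.
\end{enumerate}
The constants depend on $d,s,\delta,C_0$, but not otherwise on $\beta$ or on the multiplier.
\end{proposition}

\begin{proof}
For $\sigma\ge s$, the space $H^{\sigma-1-\delta}$ is an algebra. Hence
\begin{equation}\label{bil}
 \norm{u[f]\cdot\nabla g}_{H^{\sigma-1-\delta}}\le C_\sigma C_0\norm f_{H^\sigma}\norm g_{H^\sigma}.
\end{equation}
The semigroup $e^{-t\Lambda^\beta}$ gains $\rho$ derivatives with norm at most $C(1+t^{-\rho/\beta})$. This bound is integrable at $t=0$, uniformly in $\beta$, for $\rho\le\frac32$.

With $\rho=1+\delta$, the Duhamel map is a contraction on a ball of $C([0,T];H^s)$ for small $T$. This gives existence, uniqueness and (1). With $\rho=1+\delta+\frac14$, Duhamel's formula turns a bound in $H^\sigma$ on an interval into a bound in $H^{\sigma+1/4}$ away from its left endpoint. Repeating this finitely many times gives the estimate in (2). Regularity in time then follows from the equation.
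\end{proof}

\subsection{Global solutions for $L^2$ data}

\begin{proposition}\label{prop:L2}
Under the assumptions of Theorem \ref{thm1}, let $\theta_0\in L^2$. Then \eqref{AS} has a solution in $C([0,\infty);L^2)\cap C^\infty((0,\infty);H^\infty)$ which satisfies \eqref{unif} and the energy equality.
\end{proposition}

\begin{proof}
Take $\theta_0^n\in H^\infty$ with $\theta_0^n\to\theta_0$ in $L^2$ and $\norm{\theta_0^n}_{L^2}\le\norm{\theta_0}_{L^2}$. Let $\theta^n$ be the global solutions from Theorem \ref{thm1}(1). By \eqref{unif} and the equation, they are bounded, together with their time derivatives, in every $H^\sigma$ on $[t_0,\infty)$, for each $t_0>0$.

A subsequence therefore converges in $C^\infty_{\rm loc}((0,\infty)\times\R^d)$, and weakly in every $H^\sigma$ at each positive time. The velocities converge weakly at each positive time as well. So the limit $\theta$ solves \eqref{AS} for $t>0$, obeys \eqref{unif}, and satisfies $\norm{\theta(t)}_{L^2}\le\norm{\theta_0}_{L^2}$.

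It remains to identify the initial value. By Lemma \ref{lem:dec}, for each of the functions $\theta^n$,
\[
 \norm{b_0}_{L^2}\le C\norm{\theta^n}_{L^2},\qquad
 \norm{A_0}_{L^2}\le C\norm{\theta^n}_{L^2}^{1/2}\norm{\theta^n}_{H^1}^{1/2}.
\]
Test \eqref{eqj}, with $j=0$, against $\phi\in C_c^\infty$. Using the energy equality and H\"older's inequality in time, we get
\[
 \Big|\int(\theta^n(t)-\theta_0^n)\phi\Big|\le C\int_0^t\big(1+\norm{\theta^n}_{H^1}^{3/2}\big)\le Ct^{1/4}\qquad(0<t\le1),
\]
with $C$ depending on $\phi$ and $\norm{\theta_0}_{L^2}$ but not on $n$. Thus $\theta(t)\rightharpoonup\theta_0$ as $t\to0$. Since $\norm{\theta(t)}_{L^2}\le\norm{\theta_0}_{L^2}$, the convergence is strong. The energy equality holds on $[t_0,t]$ because $\theta$ is smooth there, and we may let $t_0\to0$.
\end{proof}

\end{document}
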